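\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\sEnd}{\mathcal{E}nd}
\newcommand{\sExt}{\mathcal{E}xt}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Bun}{Bun}
\DeclareMathOperator{\Bs}{Bs}

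\begin{document}

\title{Base points of stable bundles on del Pezzo surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when a general stable bundle of rank $r\geq 2$ on a del Pezzo surface is globally generated. The criterion is numerical, and it holds in every degree and for every polarization. In degree one there are moduli spaces whose general member has isolated base points even though it has at least $r+2$ sections, and the number of these points is half the dimension of the moduli space. As an application, we show that an exceptional bundle of rank at least two on a del Pezzo surface is globally generated if and only if its first Chern class is nef.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A nef line bundle on a del Pezzo surface is globally generated, with the single exception of the anticanonical bundle in degree one \cite{Harbourne}. In higher rank, the corresponding problem asks which moduli spaces of stable bundles have a globally generated general member. Bertram, Goller and Johnson \cite{BGJ} gave sufficient conditions on $\PP^2$ in their work on strange duality. Coskun and Huizenga \cite{CHHirz} solved the problem for $\PP^2$ and for Hirzebruch surfaces, and their answer has been applied to ample bundles \cite{HK}. To our knowledge, no classification was known on any del Pezzo surface of degree at most $7$. In this paper, we solve the problem on all del Pezzo surfaces.

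Let $X$ be a complex del Pezzo surface with canonical class $K$. For a sheaf $\cV$ on $X$ we write $r$ for the rank and
$$c=c_1(\cV),\qquad d=-K\cdot c,\qquad \chi=\chi(\cV).$$
By a \emph{general bundle} we mean a general member of an irreducible component of the stack of simple vector bundles of some rank $r\geq 2$. For any polarization, a general member of any component of a moduli space of stable sheaves of rank at least $2$ is a general bundle in this sense (Lemma \ref{lem-stable}). So is any \emph{exceptional} bundle of rank at least $2$, that is, a simple bundle with no higher self-extensions.

Our main theorem is the following.

\begin{theorem}\label{thm-main}
A general bundle $\cV$ on a del Pezzo surface is globally generated if and only if $c$ is nef and big and one of the following conditions is satisfied.
\begin{enumerate}
\item $\chi=r+1$ and $c$ has arithmetic genus $0$.
\item $\chi\geq r+2$ and $d\geq r+2$.
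\item $\chi\geq r+2$, $d=r+1$, and $\cV$ is exceptional.
\end{enumerate}
If $K^2\geq 2$, then the inequality $d\geq r+2$ in (2) follows from the other hypotheses, and (3) does not occur.
\end{theorem}

A map $\OO_X^{\chi}\to\cV$ is expected to be surjective once $\chi\geq r+2$. For nef and big $c$, the theorem confirms this expectation in degree at least two. In degree one the expectation is wrong: if $d=r+1$, then the general bundle has $\frac12\dim\Ext^1(\cV,\cV)$ base points, counted with multiplicity. See Theorem \ref{thm-base} for the base scheme in all cases with $c$ nef and big and $\chi\geq r+1$, and Example \ref{ex-base} for an instance of the failure.

For exceptional bundles, all the numerical conditions except nefness turn out to be automatic.

\begin{corollary}\label{cor-exc}
Let $\cV$ be an exceptional bundle of rank $r\geq2$ on a del Pezzo surface. Then
$$\cV \text{ is globally generated}\iff \cV\text{ is nef}\iff c_1(\cV)\text{ is nef}.$$
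If $K^2\leq 7$, then $\cV$ is ample if and only if $c_1(\cV)\cdot\Gamma\geq r$ for every $(-1)$-curve $\Gamma$.
\end{corollary}

The proof of Theorem \ref{thm-main} requires the cohomology of a general bundle. This was computed by G\"ottsche and Hirschowitz \cite{GH} on $\PP^2$, in \cite{CHHirz} on Hirzebruch surfaces, and by Levine and Zhang \cite{LZ} on del Pezzo surfaces of degree at least $4$. In lower degree there are partial results \cite{CHWBN,GL}, and we prove the vanishing theorems that we need. In particular, a general bundle with nef first Chern class has at most one nonzero cohomology group in every degree (Corollary \ref{cor-WBN}).

We combine two methods. The first is restriction to the members of an anticanonical pencil. It applies when $H^1(X,\cV(K))=0$, which is only possible if $\chi\geq d$.

The second method covers the range $\chi\leq d$. For a conic class $F$, the stack of $F$-prioritary sheaves is irreducible by a theorem of Walter \cite{Walter}. Following \cite{CHWBN,CHHirz}, we verify open conditions on this stack by means of direct sums and elementary modifications. Our summands are extensions
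$$0\to\OO_X^r\to\cV\to A\to 0,$$
where $A$ is a line bundle on a curve. Goller and Lin \cite[\S2.2]{GL} showed that such extensions are prioritary for general $A$ when $r\leq\chi\leq r+d-c\cdot F$. By degenerating to a direct sum, we obtain prioritary extensions in the whole range $r\leq \chi\leq d$.

\begin{remark}
In degree one, an entire moduli space of stable bundles can be disjoint from the stack of $F$-prioritary sheaves (Example \ref{ex-nonprior}), and then Walter's theorem gives no information. We deal with this by choosing $F$ in a way that depends on $c$. If a general bundle fails to be prioritary for this choice, then the failure itself produces a twist of small slope with no higher cohomology (Proposition \ref{prop-nonprior}). This is enough to recover global generation.
\end{remark}

\subsection*{Organization of the paper} In \S\ref{sec-prelim}, we fix notation and recall the facts we use about divisors and prioritary sheaves. In \S\ref{sec-anti}, we study general bundles through their restrictions to anticanonical curves. In \S\ref{sec-construct}, we construct prioritary sheaves with no higher cohomology. We prove the main vanishing theorem in \S\ref{sec-vanishing}, and deduce Theorem \ref{thm-main} and Corollary \ref{cor-exc} in \S\ref{sec-gg}.

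\section{Preliminaries}\label{sec-prelim}

In this section, we set up notation and state the known results that enter the proofs.

\subsection{Numerical invariants} For a sheaf $\cV$ of positive rank, the \emph{total slope} and the \emph{slope} are $\nu=c/r$ and $\mu=d/r$. Unless a polarization is named, stability means slope stability with respect to $-K$. Riemann-Roch gives
\begin{align}
\chi&=r+\tfrac12(c^2+d)-c_2(\cV),\label{eq-RR}\\
\chi(\cV(M))&=\chi+c\cdot M+\tfrac r2(M^2-K\cdot M),\label{eq-twist}\\
\chi(\cV,\cV)&=r(2\chi-r-d)-c^2.\label{eq-self}
\end{align}
In particular, $\chi(\cV(K))=\chi-d$. We abbreviate $H^i(X,\cV)$ to $H^i(\cV)$. The \emph{base scheme} $\Bs(\cV)$ of a bundle is the scheme defined by the $r\times r$ minors of the evaluation map $H^0(\cV)\otimes\OO_X\to\cV$.

\subsection{General bundles} If $\cV$ is simple and torsion-free, then $\Ext^2(\cV,\cV)=\Hom(\cV,\cV(K))^*=0$, since $-K$ is effective and nonzero. Hence the stack of simple bundles is smooth. A statement about a general bundle refers to a dense open subset of a fixed component of this stack, and any divisor whose existence is asserted depends only on the component. Twists and duals of general bundles are general.

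\begin{lemma}\label{lem-stable}
Let $H$ be ample. A general deformation of an $H$-Gieseker stable sheaf $\cV$ of rank $r\geq 2$ is a simple vector bundle.
\end{lemma}
\begin{proof}
The sheaf $\cV$ is simple, hence unobstructed. Since $\cV^{**}$ is $\mu_H$-semistable and $K\cdot H<0$, we have $H^2(\sEnd\,\cV)=H^2(\sEnd\,\cV^{**})=0$. Thus $\Ext^1(\cV,\cV)\to H^0(\sExt^1(\cV,\cV))$ is surjective, and local deformations of the singularities of $\cV$ globalize. Locally $\cV$ is the cokernel of an $(m+r)\times m$ matrix. A general perturbation of this matrix has maximal rank everywhere, because the rank drops in codimension $r+1>2$.
\end{proof}

Pulling back to the blowup of a point is an open immersion on stacks of simple bundles. It preserves cohomology, global generation, and all the numerical conditions in our statements, and it replaces the base scheme by its preimage. \emph{We therefore assume from now on that $K^2\leq 7$.}

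\subsection{Divisors on del Pezzo surfaces}\label{ssec-div} The facts below can be found in \cite[Chapter 8]{Dolgachev} and \cite{Harbourne}. A class is nef if and only if it meets every $(-1)$-curve nonnegatively. A nef class is effective and has no higher cohomology, and a nef and big class has a smooth connected member. Every effective class has the form $G+\sum m_i\Gamma_i$, where $G$ is an integral nef class, $m_i>0$, and the $\Gamma_i$ are disjoint $(-1)$-curves with $G\cdot\Gamma_i=0$.

A presentation of $X$ as the blowup of $\PP^2$ at $k$ ordered points, where $2\leq k\leq 8$, gives a basis $L,E_1,\dots,E_k$ of $\Pic X$. The class $F=L-E_1$ defines a conic bundle $\pi:X\to\PP^1$. Its singular fibers are $E_i+E_i'$ for $2\leq i\leq k$, where $E_i'=F-E_i$. We call the components of the singular fibers the \emph{vertical curves}.

\begin{definition}
A class in $\Pic(X)\otimes\mathbb{Q}$ is \emph{standard} if it has nonnegative intersection with each of the \emph{simple roots}
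$$E_1-E_2,\qquad E_i-E_{i+1}\quad(2\leq i<k),\qquad E_2'-E_3\quad(\text{if }k\geq3).$$
\end{definition}

Every class is standard for some presentation of $X$, and adding a multiple of $K$ does not affect the condition. Note that every simple root except $E_1-E_2$ is a difference of two vertical curves.

Put $Q=2L-E_1-E_2$ and $D_j=3L-E_1-\dots-E_j$ for $3\leq j\leq k$. We call the nef classes $L,F,Q,D_j$ the \emph{generators}. With the convention that $m_j=0$ for $j>k$, we have
\begin{equation}\label{eq-gens}
\begin{split}
aL-\sum m_iE_i={}&(a-m_1-m_2-m_3)L+(m_1-m_2)F\\&+(m_2-m_3)Q+\sum_{j\geq 3}(m_j-m_{j+1})D_j.
\end{split}
\end{equation}
Hence a standard class is nef if and only if it is nonnegative on the vertical curves. It is then a nonnegative combination of generators, with integer coefficients if the class is integral. A standard nef class is either big or a multiple of $F$. The generators have the following degrees.
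$$\begin{array}{c|cccc} G& F&L&Q&D_j\\\hline F\cdot G&0&1&1&2\\ -K\cdot G&2&3&4&9-j\end{array}$$
Thus $F\cdot G\leq -K\cdot G$ for every generator except $D_8$.

\subsection{Prioritary sheaves} A torsion-free sheaf $\cV$ is \emph{$F$-prioritary} if
$$\Ext^2(\cV,\cV(-F))=\Hom(\cV,\cV(K+F))^*=0.$$
This is an open condition. We write $\cP_F(r,c,\chi)$ for the stack of such sheaves with the given invariants.

\begin{theorem}[{\cite[Proposition 2]{Walter}}]\label{thm-Walter}
For $r\geq 2$, the stack $\cP_F(r,c,\chi)$ is irreducible if it is nonempty.
\end{theorem}

In particular, a general bundle which is $F$-prioritary is a general point of this stack.

The \emph{degrees} of a bundle on $\PP^1$ are the degrees of its line bundle summands, and the bundle is \emph{balanced} if they differ by at most one. Since $(K+F)\cdot F=-2$, a torsion-free sheaf which is balanced on a general fiber of $\pi$ is $F$-prioritary. In the other direction, let $C$ be a smooth rational curve along which $\cV$ is locally free. If $\Ext^2(\cV,\cV(-C))=0$, then a general deformation of $\cV$ is balanced on $C$ \cite[Proposition 2.6]{CHHirz}.

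The kernel of a general surjection from an $F$-prioritary sheaf onto a general point is again $F$-prioritary. Passing to this kernel preserves $H^2$, and it lowers $h^0$ by one if $h^0>0$ \cite[Lemma 2.7]{CHHirz}. Together with Theorem \ref{thm-Walter}, this gives the following.

\begin{lemma}\label{lem-elem}
Let $r\geq 2$, and suppose $\cP_F(r,c,\chi_0)$ contains a sheaf with no higher cohomology. Then for every $\chi\leq\chi_0$, a general sheaf in $\cP_F(r,c,\chi)$ has $H^2=0$ and at most one nonzero cohomology group.
\end{lemma}

Finally, among sheaves with no higher cohomology, both global generation and generation outside a finite set are open conditions.

\section{Restriction to anticanonical curves}\label{sec-anti}

In this section, we show that general bundles are stable, compute their cohomology when the slope is small, and give a criterion for global generation. Restriction to an anticanonical curve is a familiar tool in the study of exceptional bundles; see \cite{KO}.

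\subsection{Stability} Let $D\in|-K|$ be integral, and let $\Bun_D$ be the stack of rank $r$ bundles on $D$ with determinant $\OO_D(c)$. This stack is smooth. It is also irreducible, because after a large twist every bundle is an extension of its determinant by a trivial bundle.

Let $S$ be the smooth irreducible base of a complete family of simple bundles on $X$. After shrinking $S$ to trivialize the determinant, restriction defines a morphism
\begin{equation}\label{eq-res}
S\to\Bun_D.
\end{equation}
This morphism is smooth. Indeed, the cokernel of $H^1(\sEnd_0\cV)\to H^1(\sEnd_0\cV|_D)$ is contained in $H^2((\sEnd_0\cV)(K))=H^0(\sEnd_0\cV)^*=0$.

\begin{proposition}\label{prop-stable}
Let $\cV$ be a general bundle and let $D\in|-K|$ be a fixed smooth curve.
\begin{enumerate}
\item The restriction $\cV|_D$ is semistable, and $\cV$ is stable.
\item The restriction of $\cV$ to every $(-1)$-curve is balanced.
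\item If $K^2\geq 2$, then $\cV$ is $F$-prioritary for every presentation of $X$.
\end{enumerate}
\end{proposition}
\begin{proof}
(1) By \cite{Atiyah}, a general point of $\Bun_D$ is a direct sum of $\gcd(r,d)$ distinct stable bundles of the same slope, whose determinants are general subject to having product $\OO_D(c)$. Its subsheaves of maximal slope are the partial sums. Since (\ref{eq-res}) is smooth and $\Pic X$ is countable, for very general $\cV$ no proper nonzero partial sum in $\cV|_D$ has determinant in the image of $\Pic X$. A proper nonzero saturated subsheaf $\cA\subset\cV$ is locally free, and $\cA|_D\to\cV|_D$ is injective. Therefore $\mu(\cA)<\mu(\cV)$. We conclude by the openness of stability.

(2), (3) Let $M\neq 0$ be a class with $-K\cdot M\leq 0$. By stability, a nonzero map $\cV\to\cV(M)$ would be an isomorphism, which is impossible since the first Chern classes differ. Taking $M=K+\Gamma$ for a $(-1)$-curve $\Gamma$ gives $\Ext^2(\cV,\cV(-\Gamma))=0$, and hence (2). Taking $M=K+F$ gives (3).
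\end{proof}

By stability, $H^2(\cV)=0$ whenever $\mu>-K^2$, and $H^0(\cV)=0$ whenever $\mu\leq 0$.

\begin{lemma}\label{lem-small}
A general bundle $\cV$ with $-K^2<\mu<1$ has at most one nonzero cohomology group.
\end{lemma}
\begin{proof}
We assume that $\cV$ has a nonzero section $s$ and show that $H^1(\cV)=0$. Every curve has anticanonical degree at least $1>\mu$, so by stability $s$ does not vanish on a curve. Thus the cokernel $\cQ$ of $s$ is torsion-free. Consider the exact sequence
$$\Ext^1(\cV,\cV)\stackrel{s^*}{\to}H^1(\cV)\to\Ext^2(\cQ,\cV)=\Hom(\cV(-K),\cQ)^*.$$
Since $\cV$ is general, $s$ extends to every first order deformation of $\cV$, so $s^*=0$.

Suppose there is a map $\cV(-K)\to\cQ$ whose image has rank $\rho\geq1$. This image has degree at least $\rho(\mu+K^2)$. Its preimage in $\cV$ has the same degree and has rank $\rho+1$. Hence $\rho(\mu+K^2)\leq(\rho+1)\mu$, and so $\mu\geq\rho K^2\geq1$, a contradiction. Therefore $H^1(\cV)=0$.
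\end{proof}

\subsection{Anticanonical pencils} The next result is the source of the condition $d\geq r+2$ in Theorem \ref{thm-main}.

\begin{proposition}\label{prop-pencil}
Let $\cV$ be a general bundle with $d\geq r+1$ and $H^1(\cV(K))=0$. Then $H^1(\cV)=0$ and $\Bs(\cV)$ is finite. If $d\geq r+2$, then $\cV$ is globally generated.
\end{proposition}
\begin{proof}
For a fixed smooth $D\in|-K|$, the bundle $\cV|_D$ is semistable of positive slope. Hence $H^1(\cV|_D)=0$ and $H^1(\cV)=0$.

If $-K=C_1+C_2$ with both $C_i$ effective and nonzero, then $H^0(\OO_X(C_i))$ injects into $H^0(\OO_D(C_i))$. Thus $\dim|C_1|+\dim|C_2|\leq K^2-2$. Since $\dim|-K|=K^2$, we can fix a pencil in $|-K|$ whose members are all integral and whose general member is smooth. For every member $D$, the map $H^0(\cV)\to H^0(\cV|_D)$ is surjective. It therefore suffices to find the base points of the bundles $\cV|_D$.

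Let $D$ be one of the finitely many singular members. The line bundle $\OO_D(c)$ is globally generated and has $d\geq r+1$ sections. Choose $r+1$ linearly independent sections which generate it. The cokernel $\cW$ of the resulting map $\OO_D(-c)\to\OO_D^{r+1}$ is a globally generated point of $\Bun_D$, and $H^1(\cW)=H^0(\cW^*)^*=0$. These conditions together are open, and (\ref{eq-res}) is smooth. Hence $\cV|_D$ is globally generated.

Now let $D$ be smooth. A bundle on $D$ whose Harder-Narasimhan slopes all exceed $1$ is globally generated and has $H^1=0$. The stratum of bundles whose Harder-Narasimhan factors have ranks $r_i$ and degrees $\delta_i$ has codimension $\sum_{i<j}(r_j\delta_i-r_i\delta_j)$, a sum of positive terms \cite{AB}. The same formula holds in $\Bun_D$, because twisting by $\Pic^0(D)$ is transitive on determinants. If the last factor has rank $\rho$ and degree $\delta\leq\rho$, the codimension is therefore at least
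$$\rho d-r\delta=\rho(d-r)+r(\rho-\delta).$$
This number is at least $2$, except when $d=r+1$ and $\rho=\delta=1$, where it equals $1$.

We now count dimensions in the product of $S$ with the base of the pencil. If $d\geq r+2$, then for general $\cV$ no smooth member has a factor of slope at most $1$, and $\cV$ is globally generated. If $d=r+1$, then only finitely many members have such a factor. On each of them the last factor is a line bundle of degree $1$, so $\cV|_D$ has a single base point.
\end{proof}

\section{Constructing prioritary sheaves}\label{sec-construct}

In this section, we construct $F$-prioritary sheaves with no higher cohomology. We begin with nef first Chern classes, where we also control global generation, and then allow a small amount of negativity.

\subsection{Nef classes} The following proposition is the main construction of the paper.

\begin{proposition}\label{prop-ext}
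Let $c$ be a standard nef class with $c\cdot F>0$, and suppose $1\leq r\leq\chi\leq d$. Then $\cP_F(r,c,\chi)$ contains an extension
\begin{equation}\label{eq-ext}
0\to\OO_X^r\to\cV\to A\to0,
\end{equation}
where $A$ is a general line bundle with $\chi(A)=\chi-r$ on a smooth connected curve of class $c$. The sheaf $\cV$ has no higher cohomology. It is generated outside a finite set if $\chi\geq r+1$, and it is globally generated if $\chi\geq r+2$.
\end{proposition}
\begin{proof}
A general line bundle $A$ on a smooth curve is nonspecial if $\chi(A)\geq0$ and globally generated if $\chi(A)\geq2$. Since $\OO_X$ has no higher cohomology, the last two sentences follow from the first.

\emph{Step 1: The summands.} Let $c_j$ be a standard nef class with $n_j=c_j\cdot F>0$, and put $d_j=-K\cdot c_j$. Let $r_j\geq1$ and $0\leq s_j\leq d_j-r_j$. Choose a general curve $C_j\in|c_j|$, of genus $g_j$, and a general line bundle $A_j$ on $C_j$ with $\chi(A_j)=s_j$. Then $H^0(A_j(K))=0$. We have $\Ext^1(A_j,\OO_X)=H^0(B_j)$, where $B_j=A_j^{-1}(C_j)$ is a general line bundle with $\chi(B_j)=d_j-s_j\geq r_j$. A general choice of $r_j$ sections of $B_j$ gives an extension
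$$0\to\OO_X^{r_j}\to\cV_j\to A_j\to0.$$
It does not split at the generic point of $C_j$, so $\cV_j$ is torsion-free. We use two kinds of summands.
\begin{enumerate}
\item[(a)] If $r_j=1$, then $\cV_j=I_{T_j}(c_j)$, where $T_j\subset C_j$ is the zero scheme of the chosen section. It consists of at least $g_j$ general points of $C_j$.
\item[(b)] If $r_j\geq n_j$, then $\cV_j$ has degrees in $\{0,1\}$ on a general fiber. To see this, fix a fiber $F$ transverse to $C_j$. Then $\chi(B_j(-F))\geq0$, so $H^0(B_j)$ surjects onto the $n_j$-dimensional space $B_j|_{C_j\cap F}$, and the chosen sections span this space. Hence $\cV_j^*|_F=\ker(\OO_F^{r_j}\to B_j|_{C_j\cap F})$ has $H^1=0$.
\end{enumerate}

\emph{Step 2: A prioritary direct sum.} We will write $(r,c)=\sum(r_j,c_j)$ with $r_j\leq d_j$, where each term is of kind (a) or (b). Since $0\leq\chi-r\leq\sum(d_j-r_j)$, we can then choose the $s_j$ so that $\bigoplus\cV_j$ has Euler characteristic $\chi$. We must make this sum $F$-prioritary.

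Put $n=c\cdot F$. Write $c$ as a sum of generators, and let $t$ be the number of terms other than $F$, counted with multiplicity. Then $n\leq 2t$, and exactly $n-t$ of the terms have the form $D_i$.

\emph{Case 1: $n\leq r$.} We take a single summand of kind (b).

\emph{Case 2: $t<r<n$.} Remove from $c$ a total of $n-r$ terms of the form $D_i$, taking copies of $D_8$ first. Use each of them as a summand of kind (a). What remains is a pair $(r',c')$ with $r'=c'\cdot F=2r-n>0$. If $D_8$ does not occur in $c'$, then $-K\cdot c'\geq c'\cdot F=r'$. If it does occur, then only copies of $D_8$ were removed, and $-K\cdot c'=d-(n-r)\geq r'$. In both cases $(r',c')$ gives a summand of kind (b), which restricts to $\OO_{\PP^1}(1)^{r'}$ on a general fiber. The direct sum has degrees in $\{1,2\}$ there, so it is $F$-prioritary.

\emph{Case 3: $t\geq r$.} Distribute the generators among $r$ classes $c_1,\dots,c_r$ as follows. First give each class one term other than $F$. Then repeatedly give the next term to a class of least $F$-degree. The resulting numbers $n_j$ are positive and differ by at most $2$. Take summands of kind (a); the sets $T_j$ are pairwise disjoint.

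A map $\cV_i\to\cV_j(K+F)$ is given by a section of
$$Y=c_j-c_i+K+F.$$
Suppose $h=h^0(\OO_X(Y))>0$. Since $Y\cdot F=n_j-n_i-2\leq0$, we must have $Y\cdot F=0$ and $n_j=n_i+2\geq3$. In particular $i\neq j$, so the section must vanish on $T_j$. Members of $|Y|$ are supported in fibers, so none of them contains $C_j$. As $T_j$ is general on $C_j$, it is enough to show
$$h\leq g_j=h^0(\OO_X(c_j+K)).$$

Suppose $h=1$. Since $n_j\geq3$, the class $c_j$ contains either some $D_m$ or three terms equal to $L$ or $Q$. The classes $D_m+K$, $Q-L$ and $3L+K$ are effective, so $g_j\geq 1$. Suppose $h\geq2$. Then $Y-(h-1)F$ is effective, and $c_j+K=Y-F+c_i$. Therefore
$$g_j\geq h^0(\OO_X((h-2)F+c_i))\geq(h-1)+h^0(\OO_X(c_i))-1\geq h.$$

\emph{Step 3: Smoothing.} We now have an $F$-prioritary extension (\ref{eq-ext}) with $A=\bigoplus A_j$. Here $\Hom(A,\OO_X)=0$ and $\Ext^2(A,\OO_X)=H^0(A(K))^*=0$. Hence the spaces $\Ext^1(A',\OO_X)$ form a vector bundle as $A'$ varies in any small flat deformation of $A$. The extension deforms along with $A$, and it remains torsion-free and $F$-prioritary. So it suffices to pass from $A$ to a general line bundle on a smooth curve by a sequence of small deformations.

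Let $A'$ and $A''$ be line bundles on curves $C'$ and $C''$ with no common component. Then
$$\Ext^1(A'',A')=H^0(\sExt^1(A'',A'))\cong H^0(\OO_{C'\cap C''}).$$
A class which generates this module defines a line bundle on $C'+C''$. Scaling the class exhibits $A'\oplus A''$ as a flat limit of this line bundle. By induction, $A$ deforms to a line bundle on $C=\sum C_j$. Since $H^2(\OO_C)=0$, this line bundle extends to nearby smooth members of $|c|$, where it can be deformed to a general line bundle.
\end{proof}

\begin{corollary}\label{cor-nef}
Let $\cV$ be a general bundle which is $F$-prioritary. Suppose that $c$ is standard and nef, $d\geq r$, and $\chi\leq d$. Then $H^2(\cV)=0$ and $\cV$ has at most one nonzero cohomology group.
\end{corollary}
\begin{proof}
If $c\cdot F>0$, apply Lemma \ref{lem-elem} to the sheaf of Euler characteristic $d$ given by Proposition \ref{prop-ext}. If $c=mF$, the Bogomolov inequality gives $c_2(\cV)\geq0$, so $\chi\leq r+m$. In this case apply Lemma \ref{lem-elem} to $\OO_X(mF)\oplus\OO_X^{r-1}$.
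\end{proof}

\subsection{Negative fiber degree} When $c\cdot F$ is negative, direct sums of line bundles suffice.

\begin{lemma}\label{lem-negfiber}
Let $r\geq2$ and $\chi\geq0$. Suppose $-1\leq\nu\cdot F<0$ and $\nu\cdot\Gamma\geq-1$ for every vertical curve $\Gamma$. If $\cP_F(r,c,\chi)$ is nonempty, then its general member has $H^1=0$.
\end{lemma}
\begin{proof}
If $\nu\cdot F=-1$, the general member restricts to $\OO_{\PP^1}(-1)^r$ on a general fiber. Then $H^0=H^2=0$, and $\chi\geq 0$ forces $H^1=0$.

Otherwise, put $a=r+c\cdot F$, so that $0<a<r$. For $i\geq 2$, the hypotheses on $E_i$ and $E_i'$ give $-r\leq c\cdot E_i\leq a$. We can therefore choose classes $M_1,\dots,M_r$ such that, for all $i\geq2$,
\begin{align*}
M_j\cdot F&=0,& M_j\cdot E_i&\in\{-1,0,1\}&&(j\leq a),\\
M_j\cdot F&=-1,& M_j\cdot E_i&\in\{-1,0\}&&(j>a),
\end{align*}
and $\sum_j M_j\cdot E_i=c\cdot E_i$. Then $c-\sum M_j$ is a multiple of $F$, and each $M_j$ may still be changed by a multiple of $F$.

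For $j>a$, the bundle $\OO_X(M_j)$ has no cohomology on any fiber, so it has no cohomology. For $j\leq a$, the class $M_j$ is the sum of a multiple $l_jF$ and some vertical curves lying in distinct fibers, and $\OO_X(M_j)$ has the same cohomology as $\OO_X(l_jF)$. Take the $l_j$ large and adjust $M_r$ so that $\sum M_j=c$. Then $\bigoplus\OO_X(M_j)$ is $F$-prioritary, has no higher cohomology, and has Euler characteristic at least $\chi$. Now apply Lemma \ref{lem-elem}.
\end{proof}

\subsection{Classes which are negative on a $(-1)$-curve} We reduce this case to the nef case by elementary transformations along $(-1)$-curves, which are also used in \cite{Walter,LZ}.

\begin{lemma}\label{lem-nonnef}
Suppose that $c$ is standard but not nef, that $c\cdot F\geq0$, and that $c-rK$ is nef. Then
$$c=P+\sum u_i\Gamma_i,\qquad 0<u_i\leq r,$$
where the $\Gamma_i$ are disjoint $(-1)$-curves with $P\cdot\Gamma_i=0$, and one of the following holds.
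\begin{enumerate}
\item The class $P$ is nef, and for some $\chi_0\geq r$ the stack $\cP_F(r,c,\chi_0)$ contains a sheaf with no higher cohomology.
\item We have $P=-bL$ with $b>0$, the $\Gamma_i$ are $E_1,\dots,E_k$, and $\cP_F(r,c,r-b)$ contains a sheaf with no higher cohomology.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $c=aL-\sum m_iE_i$, so that $a\geq m_1\geq\dots\geq m_k\geq -r$. Let $P_0=aL-\sum\max(m_i,0)E_i$. If $m_1<0$, take $P=P_0=aL$. If $m_1\geq0$, then (\ref{eq-gens}) shows that $P=P_0$ is standard and nef, except when $m_2>0$, $m_i\leq 0$ for $i\geq3$, and $a<m_1+m_2$. In that case take
$$P=P_0-(m_1+m_2-a)E_2'=(m_1-m_2)F+(a-m_1)Q.$$
This gives the decomposition, with $u_i=-c\cdot\Gamma_i$. Each $\Gamma_i$ is either vertical or equal to $E_1$. If $P$ is nef, then it is standard, and $D_8$ does not occur in $P$ because $c$ is not nef.

Next we find a torsion-free sheaf $\cW$ of rank $r$ with $c_1(\cW)=P$ which has no higher cohomology, is balanced on a general fiber, and restricts to $\OO_{\Gamma_i}^r$ on every $\Gamma_i$. If $P=-bL$, then $b\leq-m_1\leq r$, and we take $\cW=\OO_X^{r-b}\oplus\OO_X(-L)^b$. If $P=mF$ with $m\geq 0$, we take $\cW=\OO_X(mF)\oplus\OO_X^{r-1}$.

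Otherwise $P$ is nef and $0<P\cdot F\leq-K\cdot P$. Put $r'=\min(r,P\cdot F)$. Proposition \ref{prop-ext} gives a sheaf in $\cP_F(r',P,r')$ with no higher cohomology. It is trivial away from an irreducible curve of class $P$, which is disjoint from the $\Gamma_i$. A general deformation $\cW'$ of this sheaf is still trivial on the $\Gamma_i$ and is balanced on a general fiber. If $r'<r$, all its degrees there equal $1$. We take $\cW=\cW'\oplus\OO_X^{r-r'}$, which has $\chi(\cW)=r$.

Finally, choose general subbundles $\OO_{\Gamma_i}(-1)^{u_i}\subset\cW(\Gamma_i)|_{\Gamma_i}=\OO_{\Gamma_i}(-1)^r$. Their preimage $\cV\subset\cW(\sum\Gamma_i)$ fits in an exact sequence
$$0\to\cW\to\cV\to\bigoplus\OO_{\Gamma_i}(-1)^{u_i}\to0.$$
Thus $c_1(\cV)=c$, and $\cV$ has the same cohomology as $\cW$. On a general fiber, $\cV$ either equals $\cW$ or is a general modification of $\cW$ at the single point lying on $E_1$. Such a modification is balanced, as one sees by modifying summands of least degree. Hence $\cV$ is $F$-prioritary.
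\end{proof}

\section{The vanishing theorem}\label{sec-vanishing}

In this section, we prove the vanishing needed to apply Proposition \ref{prop-pencil}. In degree one we obtain it only after a twist, which will be enough.

\begin{theorem}\label{thm-vanishing}
Let $\cV$ be a general bundle such that $\nu-K$ is nef, $\mu>-K^2$, and $\chi\geq0$. Then at least one of the following holds.
\begin{enumerate}
\item We have $H^1(\cV)=0$.
\item We have $K^2=1$, and there is an effective divisor $Z$ with $\mu(\cV(-Z))>0$ and $H^1(\cV(-Z))=0$.
\end{enumerate}
\end{theorem}

We first treat bundles which are not prioritary, and then prove the theorem by induction on $d$.

\subsection{Bundles which are not prioritary} By Proposition \ref{prop-stable}, general bundles of this kind can only exist in degree one. They do exist there.

\begin{example}\label{ex-nonprior}
If $K^2=1$, then $\OO_X(K+F)$ has no cohomology, and the only cohomology of $\OO_X(-K-F)$ is a one-dimensional $H^1$. The nonsplit extension
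$$0\to\OO_X\to\cW\to\OO_X(K+F)\to0$$
is therefore exceptional. The composition $\cW\to\OO_X(K+F)\to\cW(K+F)$ is nonzero, so $\cW$ is not $F$-prioritary.
\end{example}

The proof of the next result shows that, after a twist, every general bundle which is not $F$-prioritary admits nonzero maps from $\OO_X$ and to $\OO_X(K+F)$, as in the example.

\begin{proposition}\label{prop-nonprior}
Let $\cV$ be a general bundle such that $N=\nu-K$ is standard and nef. If $\cV$ is not $F$-prioritary, then $K^2=1$, and there is an effective divisor $Z$, possibly zero, with $0<\mu(\cV(-Z))<1$ and $H^1(\cV(-Z))=0$.
\end{proposition}
\begin{proof}
We have $K^2=1$ by Proposition \ref{prop-stable}.

\emph{Step 1: The splitting type.} Let $\Gamma+\Gamma'$ be a singular fiber, and put $a=\lfloor\nu\cdot\Gamma\rfloor$ and $a'=\lfloor\nu\cdot\Gamma'\rfloor$. The bundle $\cV$ is balanced on both components. Hence the twist of $\cV|_{\Gamma+\Gamma'}$ by a line bundle of bidegree $(-a,-a'-1)$ has no $H^1$, and its twist by a line bundle of bidegree $(-a-1,-a'-2)$ has no $H^0$. By semicontinuity, the degrees of $\cV$ on a general fiber lie between $a+a'$ and $a+a'+2$.

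Both extremes occur, since $\cV$ is not $F$-prioritary. In particular, $a+a'$ is the same for all singular fibers. So there is a class $Z$, unique up to multiples of $F$, such that
\begin{equation}\label{eq-floor}
Z\cdot\Gamma=\lfloor\nu\cdot\Gamma\rfloor+1=\lfloor N\cdot\Gamma\rfloor\quad\text{for every vertical curve }\Gamma.
\end{equation}
Put $\cW=\cV(-Z)$. Both $\cW$ and $\cW^*(K)$ have degrees in $\{-1,0\}$ on every vertical curve. On a general fiber,
$$\cW|_F\cong\OO_{\PP^1}^{r_1}\oplus\OO_{\PP^1}(-1)^{r_2}\oplus\OO_{\PP^1}(-2)^{r_3},\qquad r_1,r_3>0.$$

\emph{Step 2: The relative Harder-Narasimhan filtration.} Let $\cA\subset\cA'\subset\cW$ be the saturated subsheaves which restrict on a general fiber to the first summand and to the first two summands, respectively. Put $\cB=\cW/\cA'$. We claim that $\Ext^1(\cA,\cB)=0$.

Comparing degrees on a general fiber gives
$$\Hom(\cA',\cW(K))=0,\qquad\Hom(\cB,(\cW/\cA)(K))=0.$$
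By Serre duality, $\Ext^2(\cW,\cA')=\Ext^2(\cW/\cA,\cB)=0$. Hence both of the maps
$$\Ext^1(\cW,\cW)\to\Ext^1(\cW,\cB)\to\Ext^1(\cA,\cB)$$
are surjective. On the other hand, by generic flatness the quotients $\cW/\cA$ form a flat family over a dense open subset of the base of a complete family. Since $\cW$ is general, the obstruction map $\Ext^1(\cW,\cW)\to\Ext^1(\cA,\cW/\cA)$ is zero. The composition above factors through this map, and the claim follows.

\emph{Step 3: The choice of $Z$.} The subsheaves $\cA\subset\cW$ and $\cG=\cB^*(K)\subset\cW^*(K)$ are saturated, hence locally free, and they are trivial on a general fiber. Their restrictions to a vertical curve inject into those of $\cW$ and $\cW^*(K)$, so they have nonpositive degree on every vertical curve. These degrees must then be zero. Thus $c_1(\cA)$ and $c_1(\cG)$ are multiples of $F$, and Riemann-Roch gives
$$\frac{\chi(\cA)}{r_1}+\frac{\chi(\cG)}{r_3}-1=\frac{\chi(\cA\otimes\cG)}{r_1r_3}.$$
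The right side is nonnegative, because Serre duality and Step 2 give
$$\chi(\cA\otimes\cG)=\chi(\cA,\cB^{**})\geq\chi(\cA,\cB)\geq0.$$

Twisting by $F$ raises $\chi(\cA)$ by $r_1$. We now fix $Z$ by requiring $0<\chi(\cA)\leq r_1$. Then $\chi(\cG)\geq0$, so $\chi(\cG(F))>0$. Neither $\cA$ nor $\cG(F)$ has $H^2$, so both have sections. Consequently $\cW$ and
$$\cW'=\cW^*(K+F)$$
have sections, and by stability they have positive slope. Their slopes add up to $1$. Lemma \ref{lem-small} now shows that $H^1(\cW)=0$ and $\chi(\cW')>0$.

\emph{Step 4: The class $Z$ is effective.} Put $M=Z+F$, so that $\nu(\cW')=M-N$. We first show that $M$ is standard and nef. By (\ref{eq-floor}), $M$ is nonnegative on the vertical curves. Since $N$ is standard and the floor function is monotone, $M$ is also nonnegative on each simple root that is a difference of vertical curves.

The remaining simple root is $\alpha=E_1-E_2$, and $\alpha\cdot F=1$. The bundle $\cW'(-\alpha)$ has negative degrees on a general fiber and has positive slope, so it has neither $H^0$ nor $H^2$. By (\ref{eq-twist}),
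$$0\geq\chi(\cW'(-\alpha))=\chi(\cW')+r(N\cdot\alpha-M\cdot\alpha-1).$$
Since $\chi(\cW')>0$ and $N\cdot\alpha\geq0$, we get $M\cdot\alpha>-1$. Hence $M$ is standard and nef, and so it is a sum of generators.

Now consider $\beta=-K-E_8'=2L-E_2-\dots-E_7$. It meets every generator nonnegatively, so $N\cdot\beta\geq0$. As $\cW'$ has nonpositive degrees on $E_8'$, we obtain
$$M\cdot\beta=N\cdot\beta+\mu(\cW')-\nu(\cW')\cdot E_8'>0.$$
Since $D_7\cdot\beta=D_8\cdot\beta=0$, the class $M$ contains a generator $G$ other than $D_7$ and $D_8$. For such a generator, $G-F$ is one of $0$, $E_1$, $L-E_2$, or $2L-E_2-\dots-E_j$ with $j\leq 6$. These classes are effective, so $Z=M-F$ is effective.
\end{proof}

\subsection{The induction} We can now combine the results of \S\ref{sec-construct} with Lemma \ref{lem-small}.

\begin{proof}[Proof of Theorem \ref{thm-vanishing}]
We induct on $d$. If $\mu<1$, then (1) holds by Lemma \ref{lem-small}, so assume $\mu\geq1$. Choose a presentation of $X$ for which $\nu$ is standard. By Proposition \ref{prop-nonprior}, we may assume that $\cV$ is $F$-prioritary. It is then a general point of $\cP_F(r,c,\chi)$, and it is balanced on a general fiber.

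Suppose $C$ is a curve with $H^1(\cV|_C)=0$. If $\cV(-C)$ satisfies (1), then so does $\cV$. If $\cV(-C)$ satisfies (2) with the divisor $Z$, then $\cV$ satisfies (2) with $Z+C$. By Proposition \ref{prop-stable}, this observation applies to a smooth anticanonical curve. It also applies to every $(-1)$-curve $\Gamma$, since $\nu\cdot\Gamma\geq-1$.

\emph{Case 1: $c\cdot F<0$.} If $\nu\cdot F\leq-1$, then $H^0(\cV)=0$. As $H^2(\cV)=0$ and $\chi\geq0$, we get (1). If $\nu\cdot F>-1$, then (1) follows from Lemma \ref{lem-negfiber}.

\emph{Case 2: $c$ is nef.} If $\chi\leq d$, then (1) follows from Corollary \ref{cor-nef}. Otherwise $\cV(K)$ satisfies the hypotheses of the theorem, and we conclude by induction.

In the two remaining cases $c\cdot F\geq 0$ and $c$ is not nef, and we write $c=P+\sum u_i\Gamma_i$ as in Lemma \ref{lem-nonnef}.

\emph{Case 3: $P=-bL$.} Here $\nu\cdot L<0$ and $-1\leq\nu\cdot E_i<0$ for all $i$. It follows that $0\leq\nu\cdot F<1$ and $\nu\cdot E_i'>0$. Thus the total slope of $\cV(-E_1)$ satisfies the inequalities of Lemma \ref{lem-negfiber}. If $\chi(\cV(-E_1))\geq0$, that lemma gives $H^1(\cV(-E_1))=0$, and (1) follows. Otherwise
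$$\chi<\chi(\cV|_{E_1})=r+c\cdot E_1\leq r+c\cdot L=r-b,$$
and (1) follows from Lemmas \ref{lem-nonnef} and \ref{lem-elem}.

\emph{Case 4: $P$ is nef.} If $\chi\leq r$, then (1) again follows from Lemmas \ref{lem-nonnef} and \ref{lem-elem}. Suppose $\chi>r$. Let $\Gamma$ be a $(-1)$-curve for which $\nu\cdot\Gamma$ is minimal. Then $\nu\cdot\Gamma<0$, so $\Gamma$ is one of the $\Gamma_i$. The bundle $\cV(-\Gamma)$ has nonnegative slope and positive Euler characteristic. To apply the induction hypothesis to it, we must check that $\nu-\Gamma-K$ is nef, that is,
\begin{equation}\label{eq-check}
\nu\cdot\Gamma'\geq\Gamma\cdot\Gamma'-1\quad\text{for every $(-1)$-curve }\Gamma'.
\end{equation}

This is clear if $\Gamma\cdot\Gamma'\leq0$. If $\Gamma\cdot\Gamma'=1$, then $\Gamma'$ is not among the $\Gamma_i$, so $\nu\cdot\Gamma'\geq0$. Suppose $\Gamma\cdot\Gamma'\geq2$. By Riemann-Roch the class $R=K+\Gamma+\Gamma'$ is effective, and it has anticanonical degree $2-K^2$. Hence $R$ is zero, a $(-1)$-curve, or $-K$. Computing $R^2$ shows that $\Gamma\cdot\Gamma'$ is $2$, $2$, or $3$, respectively. We have
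$$\nu\cdot\Gamma'=\mu+\nu\cdot R-\nu\cdot\Gamma.$$
By the choice of $\Gamma$, this is at least $\mu\geq1$ in the first two cases and at least $2\mu\geq2$ in the third. This proves (\ref{eq-check}) and completes the induction.
\end{proof}

\section{Globally generated bundles}\label{sec-gg}

In this section, we compute the base scheme of a general bundle and deduce the results stated in the introduction. We write $p_a(c)=\frac12(c^2-d)+1$ for the arithmetic genus.

\begin{theorem}\label{thm-base}
Let $\cV$ be a general bundle such that $c$ is nef and big and $\chi\geq r+1$. Then $d\geq r+1$, the bundle $\cV$ has no higher cohomology, and $\Bs(\cV)$ is a finite scheme of length
$$\begin{cases}p_a(c)&\text{if }\chi=r+1,\\ \frac12\dim\Ext^1(\cV,\cV)&\text{if }d=r+1,\\0&\text{otherwise.}\end{cases}$$
If $d=r+1<\chi$, then $K^2=1$.
\end{theorem}

\subsection{From vanishing to global generation} The next result treats all the bundles with nef first Chern class that are not reached by the constructions of \S\ref{sec-construct} or by Lemma \ref{lem-small}.

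\begin{proposition}\label{prop-large}
Let $\cV$ be a general bundle such that $c$ is standard and nef. Suppose that $\chi>d$ or that $\cV$ is not $F$-prioritary. Then $d>rK^2$, $H^1(\cV)=0$, and $\Bs(\cV)$ is finite. If $d\geq r+2$, then $\cV$ is globally generated.
\end{proposition}
\begin{proof}
Suppose first that $\chi>d$. By stability, $H^2(\cV(K))=H^0(\cV^*)^*=0$. Hence $\cV(K)$ has a section, so $\mu>K^2$, and Theorem \ref{thm-vanishing} applies to $\cV(K)$. If instead $\cV$ is not $F$-prioritary, then Proposition \ref{prop-nonprior} applies to $\cV(K)$, and it also gives $\mu>K^2$.

If $H^1(\cV(K))=0$, we are done by Proposition \ref{prop-pencil}. So assume $H^1(\cV(K))\neq0$. In both cases we then have $K^2=1$ and an effective divisor $Z$ with
$$\mu(\cV(K-Z))>0,\qquad H^1(\cV(K-Z))=0.$$
We will show that $H^1(\cV)=0$ and that $\cV$ is globally generated. Note that $\cV$ has nonnegative degrees on every $(-1)$-curve, by Proposition \ref{prop-stable}.

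Write $Z=G+\sum m_i\Gamma_i$ as in \S\ref{ssec-div}, and put $\cU=\cV(-G)$. For all $j_i\geq0$, the bundle $\cU(K-\sum j_i\Gamma_i)$ has degrees at least $-1$ on each $\Gamma_i$. Adding the curves $\Gamma_i$ one at a time, we get $H^1(\cU(K))=0$. In particular, $G\neq0$. Since $\mu(\cU)>1$, Proposition \ref{prop-pencil} shows that $H^1(\cU)=0$ and that $\Bs(\cU)$ is finite.

We claim that
\begin{equation}\label{eq-neftwist}
H^1(\cU(G'))=0\quad\text{for every nef class }G'.
\end{equation}
We may assume $G'\neq0$. Let $C\in|G'|$. Then $H^1(\OO_C(C))=0$, because $\OO_X$ and $\OO_X(C)$ have no higher cohomology. The map $H^0(\cU)\otimes\OO_C(C)\to\cU(C)|_C$ has cokernel of finite length, so $H^1(\cU(C)|_C)=0$. This proves (\ref{eq-neftwist}), and in particular $H^1(\cV)=0$.

Now change the presentation of $X$ so that $G$ is standard. Write $G=G'+G''$, where $G'$ is nef and $G''$ is a generator. If $G''=D_j$, then
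$$\cV(K)=\cU(G'+E_{j+1}+\dots+E_8).$$
Since $\cV(K)$ has degrees at least $-1$ on each $E_i$, (\ref{eq-neftwist}) would give $H^1(\cV(K))=0$, contrary to our assumption. Hence $G''$ is $F$, $Q$, or $L$, and $\cV(-F)$ is respectively
$$\cU(G'),\qquad\cU(G'+L-E_2),\qquad\text{or}\qquad\cU(G'+E_1).$$
In each case $H^1(\cV(-F))=0$ by (\ref{eq-neftwist}). In the last case we also use that $\cV(-F)$ has degrees at least $-1$ on $E_1$.

Thus $H^0(\cV)$ surjects onto the sections of $\cV$ over every fiber of $\pi$. Since $\Bs(\cU)$ is finite and $G$ is nef, $\cV=\cU(G)$ has nonnegative degrees on every component of every fiber. A fiber is a chain of at most two smooth rational curves, so the restriction of $\cV$ to it is globally generated. Therefore $\cV$ is globally generated.
\end{proof}

As a byproduct, we obtain the following. For $K^2\geq4$ it is contained in \cite{LZ}.

\begin{corollary}\label{cor-WBN}
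A general bundle with nef first Chern class has $H^2=0$ and at most one nonzero cohomology group.
\end{corollary}
\begin{proof}
We may assume that $c$ is standard. If $\mu<1$, use Lemma \ref{lem-small}. If $\mu\geq1$, then either Corollary \ref{cor-nef} or Proposition \ref{prop-large} applies.
\end{proof}

\subsection{The base scheme} Once the base scheme is known to be finite, its length is given by the Porteous formula \cite[Theorem 14.4]{Fulton}. Namely, if a map $\mathcal{E}\to\cV$ between bundles of ranks $r+1$ and $r$ on a smooth projective surface drops rank on a finite scheme, then this scheme has length $c_2(\mathcal{E}-\cV)$.

\begin{proof}[Proof of Theorem \ref{thm-base}]
Assume that $c$ is standard. If $\chi\leq d$ and $\cV$ is $F$-prioritary, apply Proposition \ref{prop-ext} and Theorem \ref{thm-Walter}. Otherwise apply Proposition \ref{prop-large}. In both cases $d\geq r+1$, the bundle $\cV$ has no higher cohomology, and $\Bs(\cV)$ is finite. Furthermore, $\Bs(\cV)$ is empty if $\chi$ and $d$ are both at least $r+2$. If $d=r+1<\chi$, then the inequality $d>rK^2$ forces $K^2=1$.

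Suppose $\chi=r+1$. The Porteous formula for $\OO_X^{r+1}\to\cV$ and (\ref{eq-RR}) show that $\Bs(\cV)$ has length $c^2-c_2(\cV)=p_a(c)$. If also $d=r+1$, then by (\ref{eq-self}) this number equals
$$\tfrac12(1-\chi(\cV,\cV))=\tfrac12\dim\Ext^1(\cV,\cV).$$

Suppose finally that $d=r+1<\chi$. Then $\cV(K)$ has slope $1/r$ and positive Euler characteristic, so it has no higher cohomology by Lemma \ref{lem-small}. Hence, for every $D\in|-K|$, we have $H^1(\cV|_D)=0$ and the map $H^0(\cV)\to H^0(\cV|_D)$ is surjective. For general $D$, the bundle $\cV|_D$ is semistable of slope greater than $1$. Therefore $\cV$ is generated at the base point $p$ of $|-K|$.

Let $\sigma:\tilde X\to X$ be the blowup of $p$, and let $\phi:\tilde X\to\PP^1$ be the anticanonical fibration. Then $\mathcal{E}=\phi_*\sigma^*\cV$ is a globally generated bundle of rank $d=r+1$. Its Euler characteristic is $\chi$, so its degree is $j=\chi-r-1$. The map $\phi^*\mathcal{E}\to\sigma^*\cV$ has the same image as the evaluation map of $\sigma^*\cV$. Its degeneracy scheme is therefore isomorphic to $\Bs(\cV)$. By the Porteous formula, (\ref{eq-RR}) and (\ref{eq-self}), the length is
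$$c^2-c_2(\cV)-jd=\frac{c^2+1-r}{2}-rj=\frac{1-\chi(\cV,\cV)}{2},$$
as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
Suppose that $\cV$ is globally generated. Then $c$ is nef, and we may assume it is standard. If $c$ were not big, it would be a multiple of $F$. The morphism to a Grassmannian defined by $\cV$ would then contract the fibers of $\pi$. Thus $\cV$ would be pulled back from $\PP^1$ and would not be simple. So $c$ is big. Since $\cV$ is not trivial, we have $h^0(\cV)\geq r+1$, and Corollary \ref{cor-WBN} gives $\chi\geq r+1$.

For both implications we may therefore assume that $c$ is nef and big and that $\chi\geq r+1$. The theorem now follows from Theorem \ref{thm-base}.
\end{proof}

The next example shows that the behavior in degree one really is different.

\begin{example}\label{ex-base}
Let $K^2=1$, and let $T\subset X$ consist of two general points. The Serre construction gives a locally free extension
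$$0\to\OO_X\to\cW\to I_T(-K)\to0.$$
No line bundle of positive anticanonical degree has a nonzero map to $\OO_X$ or to $I_T(-K)$, so $\cW$ is stable. The bundle $\cW(-K)$ has $r=2$, $c=-3K$, $d=3$ and $\chi=4$. By (\ref{eq-self}), it lies in a four-dimensional moduli space. Its general deformation has very ample determinant, $r+2$ sections and no higher cohomology. Nevertheless, by Theorem \ref{thm-base} it has a base scheme of length two.
\end{example}

\subsection{Exceptional bundles} We end by specializing to bundles with no deformations.

\begin{proof}[Proof of Corollary \ref{cor-exc}]
A globally generated bundle is nef, and a nef bundle has nef first Chern class. Conversely, suppose $c$ is nef. Since $\chi(\cV,\cV)=1$, equation (\ref{eq-self}) reads
$$r(2\chi-r-d)=c^2+1.$$
As $r\geq2$, we cannot have $c^2=0$, so $c$ is big. We also get $2\chi>r+d$. If $\chi\leq d$, this gives $\chi\geq r+1$. If $\chi>d$, then $\chi>d>r$ by Proposition \ref{prop-large}. Hence Theorem \ref{thm-base} applies. If $\chi=r+1$, then $2\chi>r+d$ forces $d=r+1$. Since $\Ext^1(\cV,\cV)=0$, the base scheme is empty in every case.

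Now let $K^2\leq7$. If $\cV$ is ample, its degrees on a $(-1)$-curve $\Gamma$ are positive, so $c\cdot\Gamma\geq r$. Conversely, if these inequalities hold, then $\cV(K)$ is an exceptional bundle with nef first Chern class. It is globally generated, so $\cV$ is a quotient of a direct sum of copies of $\OO_X(-K)$ and is ample.
\end{proof}

\end{document}
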